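\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{Greed is slow because circuits glitch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaznatcheev and Vazquez Alferez proved that greedy local search can need $7(2^n-1)$ steps to reach the unique peak of an oriented valued constraint satisfaction problem (VCSP) with $6n$ Boolean variables, maximum degree $3$ and pathwidth $2$.
We give a short proof that needs no numerical weights, no table of gradients and no enumeration of landscapes.
One inequality turns a circuit into an oriented VCSP in which the least gain of each flip can be chosen freely.
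We apply it to a chain of circuits for ``$a$ and not $a$'', and choose the gains so that each circuit flips its output twice whenever its input flips once.
The original instances are one such choice.
\end{abstract}

\section{Introduction}

When an optimization problem is too hard to solve exactly, a common fallback is local search: start from some assignment of bits, and flip one bit at a time for as long as this raises the objective, or \emph{fitness}.
Greedy local search always takes the flip with the largest gain.
This rule is known to be exponentially slow on some very simple instances.
Is there an equally simple reason?

The instances in question are binary Boolean valued constraint satisfaction problems (VCSPs), and their simplicity is measured on the constraint graph.
One measure is the maximum degree.
At degree $2$ every ascent has at most quadratic length~\cite{thesis,HHH}.
At degree $3$, Kaznatcheev, Cohen and Jeavons~\cite{KCJ} found an exponential ascent, though not the one that greedy local search follows.

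The other measure is treewidth or pathwidth.
On trees every ascent is again at most quadratic~\cite{KCJ}.
Exponential \emph{steepest} ascents were constructed, with constraints of higher arity, at pathwidth $7$~\cite{pw7} and then $4$~\cite{pw4}.
An older binary construction of Haken and Luby~\cite{HL} turned out to have pathwidth $3$~\cite{KV24}.
Kaznatcheev and Vazquez Alferez~\cite{KV25} and, in parallel, van Marle~\cite{vM} reached both thresholds at once, with a chain of $6$-cycles of degree $3$ and pathwidth $2$.
The instances $\C^\pm_{n,\le n}$ of~\cite{KV25} are also \emph{oriented}, so many other local search methods solve them quickly~\cite{KV24}.

Later constructions give up some of these properties to gain others.
All ascents from a given start can be made exponential by using ternary constraints at pathwidth $3$~\cite{pw3}, or five-valued variables on a path~\cite{HHH}.
Some ascent can be made exponential at treedepth $3$, with unbounded degree~\cite{star}.
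For the theorem of~\cite{KV25} itself, the simplest proof that we know of is the original one.
It fixes the weights in fifteen equations, reads the orientation from a table of $28$ gradients, draws two landscapes of $13$ assignments each, and follows one ascent through each of them.

In this paper we prove that theorem in full without these computations.
The idea is to choose the gains first and let the weights follow.
In Section~\ref{sec:construction} we describe the gadget as a circuit and give every flip an arbitrary positive \emph{margin}.
Lemma~\ref{lem:margin} shows that the improving flips are exactly those that correct a gate, and that each gains at least its margin.
Orientation and uniqueness of the peak follow at once.
In Section~\ref{sec:ascent} it only remains to follow a signal through the circuit, and one case covers both values of the input.

The constraint graph and the recurrence $T_m=7+2T_{m-1}$ are those of~\cite{KV25}.
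So is the use of small gains to pause a gadget, which goes back to~\cite{HL}.
Our margins generalize the increments by which~\cite{KV25} define each weight from the previous ones.
Simulating a circuit by weights that shrink from input to output is a standard technique~\cite{GM,SY}, and the glitch that we exploit is the textbook static hazard of logic design.
Our contribution is to combine these into an argument that replaces the case checking.
The proof does not rely on any of the cited results.

\section{Background}

An \emph{assignment} to a finite set $V$ of variables is a vector $x\in\{0,1\}^V$.
We write $\bar t=1-t$, and abbreviate $x_v=t$ to $v=t$.
A \emph{binary Boolean VCSP} is a fitness function
\[
f(x)=\gamma_\emptyset+\sum_{v}\gamma_vx_v+\sum_{\{u,v\}}\gamma_{uv}x_ux_v
\]
with integer weights.
The nonzero $\gamma_v$ and $\gamma_{uv}$ are its \emph{unary} and \emph{binary constraints}, and the latter are the edges of its \emph{constraint graph}.
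A graph has \emph{pathwidth} at most $p$ if there is a sequence of sets of at most $p+1$ vertices such that every edge lies in some set and every vertex occupies a nonempty interval of the sequence.

A \emph{flip} changes one variable, and its \emph{gain} is the resulting change in $f$.
It is \emph{improving} if its gain is positive.
A \emph{peak} (or local optimum) is an assignment with no improving flip.
An \emph{ascent} is a sequence of improving flips that ends at a peak.
It is \emph{steepest} if each flip has the largest gain available, so the steepest ascents are the runs of greedy local search.

Let $\nabla_vf(x)$ be the fitness with $v=1$ minus the fitness with $v=0$, the other variables being as in $x$.
We say that $v$ \emph{sign-depends} on $u$ if flipping $u$ changes the sign of $\nabla_vf(x)$ for some $x$.
The VCSP is \emph{oriented} if no two variables sign-depend on each other~\cite{KV24}.

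\section{Construction of $\D^z_m$}\label{sec:construction}

Fix $n\ge1$.
For $0\le m\le n$ and an input bit $z\in\{0,1\}$, we build a VCSP $\D^z_m$ from a chain of gadgets $m,m-1,\dots,1$.
We give first the circuit, which is also the constraint graph, and then the weights.

Gadget $k$ has six variables $a_k,b^0_k,b^1_k,c^0_k,c^1_k,d_k$, as in Figure~\ref{fig:gadget}.
It has the \emph{plain} arcs
\[
d_{k+1}\to a_k,\qquad a_k\to b^0_k\to c^0_k,\qquad a_k\to b^1_k\to c^1_k\to d_k,
\]
and one \emph{negated} arc $c^0_k\to d_k$.
In the top gadget, $d_{m+1}$ stands for the constant $z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={draw,circle,minimum size=9mm,inner sep=0pt}]
\node (in) at (-2,0) {$d_{k+1}$};
\node[v] (a) at (0,0) {$a_k$};
\node[v] (b1) at (2,0.9) {$b^1_k$};
\node[v] (c1) at (4,0.9) {$c^1_k$};
\node[v] (b0) at (2,-0.9) {$b^0_k$};
\node[v] (c0) at (4,-0.9) {$c^0_k$};
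\node[v] (d) at (6,0) {$d_k$};
\node (out) at (8,0) {$a_{k-1}$};
\draw[->] (in)--(a); \draw[->] (a)--(b1); \draw[->] (a)--(b0);
\draw[->] (b1)--(c1); \draw[->] (b0)--(c0); \draw[->] (c1)--(d);
\draw[->] (c0)--node[below,sloped]{not}(d); \draw[->] (d)--(out);
\end{tikzpicture}
\caption{Gadget $k$. The gate $d_k$ computes ``$c^1_k$ and not $c^0_k$''. Every other gate copies its parent.}
\label{fig:gadget}
\end{figure}

\begin{proposition}\label{prop:sparse}
For $m\ge1$, the arcs between variables form a graph with $6m$ vertices, $7m-1$ edges, degree at most $3$ and pathwidth $2$.
\end{proposition}

\begin{proof}
The graph consists of $m$ disjoint $6$-cycles joined by $m-1$ disjoint edges.
List the variables as $a_k,b^0_k,b^1_k,c^0_k,c^1_k,d_k$ for $k=m,\dots,1$.
The ends of any edge are at most two places apart, so the sets of three consecutive variables show that the pathwidth is at most $2$.
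It is no smaller, because the graph has a cycle.
\end{proof}

A plain arc $u\to v$ is \emph{blocked} when $u=0$, and a negated one when $u=1$.
The \emph{target} of $v$ is $1$ if no arc into $v$ is blocked, and $0$ otherwise.
A variable is \emph{correct} if it equals its target, and \emph{wrong} if not.
Call branch $i\in\{0,1\}$ of gadget $k$ \emph{open} when $c^i_k=i$.
Thus $d_k$ has target $1$ exactly when both branches are open, and the target of any other variable is the value of its parent.

For each variable $v$ and each $t\in\{0,1\}$, pick any positive integer $g_v(t)$, the \emph{margin} of the flip of $v$ to $t$.
Working backwards from $d_1$, put
\[
W_v=\sum_{u:\;v\to u}w_u,\qquad w_v=g_v(0)+g_v(1)+W_v,
\]
and define
\begin{equation}\label{eq:fitness}
\D^z_m(x)=\sum_v g_v(1)\,x_v\;-\sum_{u\to v\text{ plain}}w_v\,\bar x_u\,x_v\;+\sum_{u\to v\text{ negated}}w_v\,x_u\,\bar x_v .
\end{equation}
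The constraint graph of $\D^z_m$ is the graph of Proposition~\ref{prop:sparse}.
All the arithmetic that we need is in the next lemma.

\begin{lemma}\label{lem:margin}
In every assignment, $\nabla_v\D^z_m\ge g_v(1)$ if $v$ has target $1$, and $\nabla_v\D^z_m\le-g_v(0)$ if $v$ has target $0$.
So a flip is improving exactly when its variable is wrong, and it then gains at least its margin.
If $b^i_k$ is wrong and $c^i_k$ is correct, the flip of $b^i_k$ gains exactly its margin.
\end{lemma}

\begin{proof}
By~\eqref{eq:fitness}, an arc into $v$ contributes $-w_v$ to $\nabla_v\D^z_m$ if it is blocked, and $0$ otherwise.
An arc $v\to u$ contributes $w_ux_u$ if it is plain, and $w_u\bar x_u$ if it is negated.
So if $j$ arcs into $v$ are blocked, then
\[
\nabla_v\D^z_m=g_v(1)+L-jw_v\qquad\text{for some }0\le L\le W_v .
\]
For $j=0$ this is at least $g_v(1)$.
For $j\ge1$ it is at most $g_v(1)+W_v-w_v=-g_v(0)$.
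If $v=b^i_k$ is wrong and $c^i_k$ is correct, then $(a_k,c^i_k)$ is $(1,0)$ or $(0,1)$.
So $(j,L)$ is $(0,0)$ or $(1,W_v)$, and the bound is attained.
\end{proof}

\begin{proposition}\label{prop:oriented}
$\D^z_m$ is oriented, has $6m$ unary constraints, and has a unique peak $p^z_m$.
At this peak $a_m=b^i_m=c^i_m=z$ for both $i$, and all other variables are $0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:margin}, a variable can sign-depend only on its parents, and the circuit is acyclic.
The unary weight of $v$ is $\nabla_v\D^z_m$ at the all-zero assignment, which is nonzero by the same lemma.
The peaks are the assignments in which every variable is correct.
There is exactly one, found by evaluating the circuit.
In it $c^0_k=c^1_k$ for all $k$, so every $d_k$ is $0$.
\end{proof}

The numbers $w_v$ do not depend on $m$ or $z$, so~\eqref{eq:fitness} also gives us a way to recurse:
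\begin{itemize}
\item[(a)] When gadget $m$ is held fixed with $d_m=t$, the fitness as a function of the lower gadgets $m-1,\dots,1$ is $\D^t_{m-1}$ plus a constant.
\end{itemize}
So far the margins have been arbitrary.
We now make each branch slow to close.
Call the flip of $b^i_k$ from $i$ to $\bar\imath$ \emph{slow}, and assume from here on:
\begin{itemize}
\item[(b)] For each $k$, the two slow flips of gadget $k$ have the same margin $s_k$, and every other flip in gadgets $k,\dots,1$ has a larger margin.
\end{itemize}
For instance, take $s_k=n+1-k$ and give margin $n+1$ to every flip that is not slow.
The following choice is needed only to recover the exact instances of~\cite{KV25}.

\begin{example}\label{ex:original}
Let $s_k=n+1-k$ and $S=2n+1$.
Put $g_{a_k}(0)=g_{b^1_k}(1)=S-s_k$, and give margin $S$ to all other flips that are not slow.
These margins exceed $n$, so (b) holds.
With $M_k=6(2^k-2)$, induction on $k$ gives $W_{d_k}=M_kS$ and
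\begin{gather*}
w_{d_k}=(M_k+2)S,\qquad w_{c^0_k}=w_{c^1_k}=(M_k+4)S,\qquad w_{b^1_k}=(M_k+5)S,\\
w_{b^0_k}=(M_k+5)S+s_k,\qquad w_{a_k}=(2M_k+12)S=M_{k+1}S.
\end{gather*}
In~\eqref{eq:fitness}, an arc into $v$ has binary weight $w_v$ if plain and $-w_v$ if negated.
The unary weight of $v$ is $g_v(1)-w_v$, plus $w_{d_k}$ if $v=c^0_k$, and plus $zw_{a_m}$ if $v=a_m$.
After renaming $a_k,b^1_k,c^1_k,b^0_k,c^0_k,d_k$ as $(k,1),\dots,(k,6)$, these are the weights in~\cite[Section~3]{KV25}.
That is, $\D^1_m=\C^+_{n,\le m}$ and $\D^0_m=\C^-_{n,\le m}$.
\end{example}

\section{Exponential steepest ascent in the landscape of $\D^z_m$}\label{sec:ascent}

A gadget at rest has one open branch and one closed branch, and a change of input swaps them.
Since closing is slow, both are open for a while, and the output flips twice.

\begin{theorem}\label{thm:ascent}
For each $z\in\{0,1\}$, there is exactly one steepest ascent of $\D^z_m$ from $p^{\bar z}_m$.
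It has $T_m=7(2^m-1)$ steps, each of gain at least $s_m$.
\end{theorem}

\begin{proof}
The bound on the gains follows from Lemma~\ref{lem:margin} and (b).
For the rest we use induction on $m$; when $m=0$ there are no variables and no steps.
Let $m\ge1$, and drop the index $m$ from the variables of the top gadget.
By Lemma~\ref{lem:margin}, only wrong variables flip.
A flip corrects its variable and can change only the targets of its children.

At $p^{\bar z}_m$, branch $\bar z$ is open, branch $z$ is closed, $d=0$, and the lower gadgets are at $p^0_{m-1}$.
We show that the steepest ascent is
\[
a,\ b^z,\ c^z,\ d,\ \underbrace{p^0_{m-1}\rightsquigarrow p^1_{m-1}}_{T_{m-1}\text{ steps}},\ b^{\bar z},\ c^{\bar z},\ d,\ \underbrace{p^1_{m-1}\rightsquigarrow p^0_{m-1}}_{T_{m-1}\text{ steps}}.
\]

At first only $a$ is wrong.
It flips to $z$, where it stays, and this makes $b^z$ and $b^{\bar z}$ wrong.
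The flip that corrects $b^{\bar z}$ is slow, while the one that corrects $b^z$ is not.
Until $b^{\bar z}$ flips, its child stays correct, so by Lemma~\ref{lem:margin} its flip would gain exactly $s_m$.
By the same lemma and (b), any other improving flip gains more.
Hence \emph{$b^{\bar z}$ waits until it is the only wrong variable.}

While it waits, the only other wrong variable is first $b^z$, then $c^z$, and then $d$, as both branches are now open.
These flip in turn.
With $d=1$, the lower gadgets see the landscape of $\D^1_{m-1}$ by (a), and their flips change no target in the top gadget.
By induction they reach $p^1_{m-1}$ in $T_{m-1}$ steps, and all their variables are then correct.

Now the only wrong variable is first $b^{\bar z}$, then $c^{\bar z}$, and then $d$, as branch $\bar z$ has closed.
These flip in turn and leave the top gadget correct, with $d=0$.
By (a) and induction, the lower gadgets return to $p^0_{m-1}$ in $T_{m-1}$ steps, and we are at the peak.
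Every step was forced, and there were $7+2T_{m-1}=T_m$ of them.
\end{proof}

Taking $m=n$ in Propositions~\ref{prop:sparse} and~\ref{prop:oriented} and Theorem~\ref{thm:ascent}, we obtain the main theorem of~\cite{KV25}.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $z\in\{0,1\}$, and let the margins satisfy \textup{(b)}.
Then $\D^z_n$ is an oriented binary Boolean VCSP with $6n$ variables, $6n$ unary and $7n-1$ binary constraints, degree at most $3$ and pathwidth $2$.
Started at $p^{\bar z}_n$, greedy local search reaches the unique local optimum after exactly $7(2^n-1)$ steps, without meeting a tie.
By Example~\ref{ex:original}, this holds in particular for $\C^+_{n,\le n}$ and $\C^-_{n,\le n}$.
\end{theorem}

\section{Discussion}

The proof separates two features of the construction.
Sparsity, orientation and the single peak come from the circuit, whatever the margins.
The long ascent comes from the order of the margins in (b), whatever their sizes.

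Because the sizes are free, the same proof covers rules that are only roughly greedy.
For an integer $R\ge2$, take $s_k=R^{n-k}$ and give margin $R^n$ to every flip that is not slow.
The only improving flips passed over in the proof of Theorem~\ref{thm:ascent} are the waiting ones, at most one per gadget.
The one in gadget $k$ gains $s_k$, and it is passed over for a flip with a larger margin, which is now at least $Rs_k$.
So any rule that always takes more than a $1/R$ fraction of the best available gain follows the same ascent.

Similarly, a rule that picks an improving flip with probability proportional to its gain leaves this ascent with probability at most $n/R$ per step.
For $R=7n4^n$ it takes all $7(2^n-1)$ steps with probability at least $1-2^{-n}$, and the weights have only $O(n^2)$ bits.
By contrast, choosing uniformly among the improving flips solves every oriented VCSP in an expected number of steps that is at most quadratic~\cite{KV24}.
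On these sparse instances, even a proportional preference for larger gains is enough to make local search slow.

\end{document}
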